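\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{\pm1\}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\title{Universality of Entropy Tensorization and\\ the Mixing Threshold for Smooth Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

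\begin{document}
\maketitle

\begin{abstract}
Let $\mu\propto e^{H}$ be a measure on $\cube^n$, and let $\beta$ be the largest operator norm on the cube of the Hessian of the multilinear extension of $H$. Anari, Jain, Koehler, Pham and Vuong proved that the Glauber dynamics mixes in $\widetilde O(n^{1+O(\beta)})$ steps when $\beta$ is a sufficiently small constant. We remove the loss in the exponent and extend the result up to a sharp threshold $\beta_*$. For $\beta<\beta_*$, entropy tensorizes with a dimension-free constant and the mixing time is $O(n\log n)$ under every external field. For $\beta>\beta_*$, the mixing time can be exponential.

The Curie--Weiss model suggests that $\beta_*=1$. This is false: we prove that $0.843<\beta_*<0.981$. The threshold does equal $1$ when the entries of the Hessian are small. Our main tool holds at every temperature: if the Hessian is bounded, then a Poincar\'e inequality under all external fields implies approximate tensorization of entropy.
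\end{abstract}

\section{Introduction}

We consider fully supported probability measures on the hypercube,
\[ \mu(x)\propto\exp(H(x)),\qquad x\in\cube^n, \]
and their \emph{Glauber dynamics}, which in each step picks a uniformly random coordinate and redraws it from its conditional law. Even for the uniform measure this chain needs order $n\log n$ steps to mix. We ask which Hamiltonians $H$ achieve this rate.

\paragraph{Smooth Hamiltonians.} Extend $H$ to a multilinear polynomial on $\R^n$ and put
\[ \beta(\mu):=\max_{x\in\cube^n}\|\nabla^2H(x)\|, \]
where $\|\cdot\|$ is the operator norm. This parameter ignores external fields, allows interactions of every order, and takes advantage of cancellations between couplings. Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV24} proposed a bound on $\beta=\beta(\mu)$ as a discrete form of the Bakry--\'Emery criterion. For $\beta$ below an unspecified small constant, their general theorem gives spectral gap $1/((1+O(\beta))n)$, approximate tensorization of entropy with constant $O(n^{O(\beta)})$, and mixing time $\widetilde O(n^{1+O(\beta)})$. They removed the factor $n^{O(\beta)}$ for the mixed $p$-spin model by using the randomness of its coefficients. They also noted that the Curie--Weiss model rules out any such theorem for $\beta>1$.

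The natural statement to hope for is therefore that \emph{$\beta<1$ implies dimension-free tensorization of entropy}. We show that this is false. We also show that it becomes true when $1$ is replaced by the point at which exponentially slow examples first appear.

\subsection{Our Results}

\paragraph{Optimal mixing up to a sharp threshold.} The terms in our main theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is an absolute constant $\beta_*$, with $0.843<\beta_*<0.981$, for which the following hold.

\smallskip\noindent\textup{(a)} For every $\beta<\beta_*$ there is $C=C(\beta)$, with $C=1+O(\beta)$ as $\beta\to0$, such that for every $n$ and every $\mu$ on $\cube^n$ with $\beta(\mu)\le\beta$:
\begin{enumerate}
\item $\mu$ satisfies approximate tensorization of entropy with constant $C$.
\item The spectral gap and the modified log-Sobolev constant of the Glauber dynamics are at least $1/(Cn)$.
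\item $\mu^{\hom}$ is $(1/C)$-fractionally log-concave.
\item $\tau_{\mathrm{mix}}(\epsilon)=O_\beta(n\log(n/\epsilon))$ for $\epsilon\in(0,1/2)$.
\end{enumerate}
Moreover, $\Var_\mu f\le(\beta_*-\beta)^{-1}\,\E_\mu|\nabla f|^2$ for every function $f$.

\smallskip\noindent\textup{(b)} For every $\beta>\beta_*$ there is $c>0$ such that, for all large $n$, some $\mu$ on $\cube^n$ with $\beta(\mu)\le\beta$ has spectral gap at most $e^{-cn}$. For $\beta\ge0.981$ we can take $\mu$ to be an Ising model.
\end{theorem}

\paragraph{Universality of entropy tensorization.} It was shown in \cite{AJKPV24} that an optimal spectral gap forces spectral independence. We prove that for smooth Hamiltonians an optimal spectral gap under all external fields forces tensorization of entropy as well. No smallness assumption is needed.

\begin{theorem}\label{thm:universal}
For all $A,\beta>0$ there is a finite constant $C(A,\beta)$ with the following property. Suppose that $\beta(\mu)\le\beta$ and that every tilt $\mu'$ of $\mu$ by an external field satisfies
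\[ \Var_{\mu'}f\le A\,\E_{\mu'}|\nabla f|^2\qquad\text{for all }f. \]
Then $\mu$ satisfies approximate tensorization of entropy with constant $C(A,\beta)$. For fixed $A$, we have $C(A,\beta)=1+O_A(\beta)$ as $\beta\to0$.
\end{theorem}

The Poincar\'e hypothesis holds whenever every tilt has spectral gap at least $1/(An)$, and tensorization of entropy implies such a gap. So among measures with bounded Hessian, these three properties are equivalent when each is required under all fields.

\paragraph{An explicit criterion.} Write $\tanh M$ for the entrywise hyperbolic tangent of a matrix $M$, and put
\[ \lambda(\mu):=\max_{x\in\cube^n}\lambda_{\max}\big(\tanh\nabla^2H(x)\big). \]

\begin{theorem}\label{thm:explicit}
If $\lambda(\mu)\le\lambda<1$ and $\beta(\mu)\le\beta$, then the spectral gap is at least $(1-\lambda)/n$, and conclusions 1--4 of Theorem~\ref{thm:main} hold with constants depending only on $\lambda$ and $\beta$. Such a $\lambda$, depending only on $\beta$, exists in each of the following cases:
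\begin{enumerate}
\item[\textup{(i)}] $\beta\le0.843$;
\item[\textup{(ii)}] $\beta<1$, and all entries of $\nabla^2H$ on the cube have absolute value at most $1-\beta$.
\end{enumerate}
\end{theorem}

For Ising models, where the Hessian is constant, the spectral gap bound is due to Guo, Spielman and Zhang \cite{GSZ26}. The Curie--Weiss model has entries of size $O(1/n)$, so the constant $1$ is sharp both in the condition $\lambda<1$ and in (ii).

\begin{remark}[What is left open]
We do not determine the numerical value of $\beta_*$. Our best upper bound is the positive root $0.98017\ldots$ of $\gamma=1-e^{-4\gamma}$, and we do not know whether it is tight. We prove nothing at $\beta=\beta_*$. The constant $C(\beta)$ is optimal in its dependence on $n$, but our bound on it grows very quickly as $\beta\uparrow\beta_*$, and we make no claim that this growth is necessary.
\end{remark}

\paragraph{Downstream applications.} Section~\ref{sec:applications} gives an explicit temperature range for optimal mixing in the mixed $p$-spin model. It also proves a modified log-Sobolev inequality for the vector balancing measure of \cite{GSZ26} when the Gram matrix has bounded norm.

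\subsection{Techniques}

\paragraph{Universality.} Let $G(q)$ be the expected relative entropy between the marginals of $\nu$ and $\mu$ on a random set of coordinates of density $q$. Approximate tensorization says that $G(1)\le C\,G'(1)$. Entropic independence gives $G(1)-G(q)\ge(1-q)^\eta G(1)$ for a constant $\eta$. Using this down to $1-q\approx1/n$ is what costs a power of $n$. We use it only at $q=1/2$, and treat the interval $[1/2,1]$ by proving
\[ qG''(q)\ge-\kappa G'(q). \]
The second derivative is a sum over pairs of coordinates. We bound each term by a two-spin entropy inequality. The main terms add up to a quadratic form in the Hessian, and the errors are squares of Hessian entries. The Hessian that occurs is that of a \emph{marginal} of $\mu$, so we also have to prove that marginals of $\mu$ are smooth. This is the main use of the Poincar\'e hypothesis.

\paragraph{The threshold.} We define $\beta_*$ as the point at which Poincar\'e constants stop being uniformly bounded. Suppose some measure has Poincar\'e constant larger than $1/\epsilon$. We take many copies of it and couple them by a mean-field interaction in the slow observable. This adds at most $\epsilon$ to the Hessian norm and creates an exponential bottleneck. The example showing $\beta_*<1$ is of the same kind, built from copies of an antiferromagnetic pair of spins in a field.

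\subsection{Related Work}

For Ising models, Eldan, Koehler and Zeitouni \cite{EKZ22} proved an optimal spectral gap when the interaction matrix is positive semidefinite with norm less than $1$. Our counterexample does not conflict with this, since its interaction matrix has zero diagonal and is indefinite. Entropy inequalities for Ising models were obtained in \cite{AJKPV22,CE22,AKV24,CCP25}. They rest on decompositions that remove a quadratic interaction, and these do not apply to a general $H$.

Wang \cite{Wang26} combined the discrete Bochner method (see \cite{BCDP06}) with a two-spin variance estimate to prove optimal mixing for the Sherrington--Kirkpatrick model below inverse temperature $1/2$. This was pushed slightly further in \cite{BLO26}, and at zero field the spectral gap is now known up to the critical temperature \cite{OAI26}. We do not improve these results on that model. The $\tanh$ criterion of \cite{GSZ26} was obtained through Lorentzian polynomials. Our extension to non-constant Hessians is a short Bochner argument in the spirit of \cite{Wang26}. Second-derivative methods for entropy along a Markov chain were developed in \cite{CDP09}; we differentiate along random erasure instead.

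Chen, Liu and Vigoda \cite{CLV21} derived tensorization of entropy from spectral independence for systems of bounded degree with bounded marginals. Guo and Pan \cite{GP26} removed the degree bound for pairwise systems, and showed that the statement fails for general many-body interactions. Their bound on marginals excludes spin glasses. Two elementary steps below, the Jensen bound \eqref{eq:jensen} and the differential inequality \eqref{eq:long}, also appear in \cite[Lemma~2.2]{GP26}, which builds on \cite{BCC22}. Applying a Poincar\'e inequality to $e^{g/2}$ to bound exponential moments goes back to Aida and Stroock \cite{AS94}. Deriving a functional inequality from large deviations of many copies is reminiscent of Gozlan \cite{Goz09}.

To our knowledge, dimension-free tensorization under the sole hypothesis $\beta(\mu)\le\beta$ was not previously known for any $\beta>0$.

\section{Preliminaries}\label{sec:prelim}

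\subsection{Derivatives, Tilts, and Pinnings}

Let $|\cdot|$ be the Euclidean norm, and let $x^{\oplus i}$ be $x$ with coordinate $i$ flipped. Functions on the cube are identified with their multilinear extensions. Thus $\partial_if$ does not depend on $x_i$, and $f(x^{\oplus i})=f(x)-2x_i\partial_if(x)$. We write
\[ h_i=\partial_iH,\qquad J=\nabla^2H,\qquad m_i=\tanh h_i,\qquad v_i=1-m_i^2 . \]
Here $m_i$ and $v_i$ are the conditional mean and variance of $x_i$ given the other coordinates $x_{-i}$. The matrix $J(x)$ has zero diagonal, and $J_{ij}$ depends on neither $x_i$ nor $x_j$.

A \emph{tilt} of $\mu$ is a measure proportional to $e^{\langle\theta,x\rangle}\mu(x)$ with $\theta\in\R^n$. For $T\subseteq[n]$, we write $\mu_T$ for the \emph{marginal} on $T$. A \emph{pinning} is a conditional law $\mu(\cdot\mid x_T=z)$, viewed as a measure on the remaining coordinates.

We often use the following form of the Schur test.

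\begin{lemma}\label{lem:schur}
Let $M$ be symmetric with $\|M\|\le b$. Then $\sum_jM_{ij}^2\le b^2$ for each $i$. If $|R_{ij}|\le cM_{ij}^2$ for all $i,j$, then $\|R\|\le cb^2$.
\end{lemma}
\begin{proof}
The first claim is $|Me_i|\le b$. It shows that all absolute row and column sums of $R$ are at most $cb^2$.
\end{proof}

\subsection{Functional Inequalities}

The spectral gap of the Glauber dynamics is at least $1/(Cn)$ exactly when, for all $f$,
\begin{equation}\label{eq:gap}
\Var_\mu f\le C\sum_i\E_\mu\Var(f\mid x_{-i})=C\sum_i\E_\mu[v_i(\partial_if)^2].
\end{equation}
Let $A(\mu)$ be the least $A$ such that $\Var_\mu f\le A\,\E_\mu|\nabla f|^2$ for all $f$. Since $v_i\le1$, the spectral gap is at most $1/(nA(\mu))$.

\begin{definition}
A measure $\mu$ is \emph{$(A,\beta)$-regular} if $\beta(\mu)\le\beta$ and $A(\mu')\le A$ for every tilt $\mu'$ of $\mu$.
\end{definition}

Tilts of a regular measure are regular with the same parameters. So are pinnings, because a pinning is a limit of tilts and its Hessian is a principal submatrix of $J$.

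Given a second probability measure $\nu$, put $D(T)=\KL{\nu_T}{\mu_T}$. We say that $\mu$ satisfies \emph{approximate tensorization of entropy} with constant $C$ if, for all $\nu$,
\begin{equation}\label{eq:AT}
D([n])\le C\sum_i\big(D([n])-D([n]\setminus\{i\})\big).
\end{equation}
By the chain rule, this is $\Ent_\mu f\le C\sum_i\E_\mu\Ent(f\mid x_{-i})$ for $f=\nu/\mu$. By continuity it suffices to check it for fully supported $\nu$. Let $P$ be the Glauber transition matrix. It is standard (see \cite[Section~2]{AJKPV24}) that \eqref{eq:AT} implies \eqref{eq:gap}, the contraction
\begin{equation}\label{eq:contract}
\KL{\nu P}{\mu}\le\Big(1-\frac1{Cn}\Big)\KL{\nu}{\mu},
\end{equation}
and the modified log-Sobolev inequality $\frac1{Cn}\Ent_\mu f\le\E_\mu[f\,(I-P)\log f]$.

The mixing time $\tau_{\mathrm{mix}}(\epsilon)$ is the number of steps needed to come within total variation distance $\epsilon$ of $\mu$ from the worst starting point. Appendix~\ref{app} proves the following bound, which does not depend on the external field.

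\begin{lemma}\label{lem:mix}
If $\beta(\mu)\le\beta$ and \eqref{eq:AT} holds, then $\tau_{\mathrm{mix}}(\epsilon)=O_{C,\beta}(n\log(n/\epsilon))$ for $\epsilon\in(0,1/2)$.
\end{lemma}

\subsection{Spectral and Entropic Independence}

A measure $\mu$ is \emph{$\eta$-spectrally independent} if
\begin{equation}\label{eq:SI}
\Var_\mu\Big(\sum_iu_ix_i\Big)\le\eta\sum_iu_i^2\Var_\mu(x_i)\qquad\text{for all }u\in\R^n.
\end{equation}
Its homogenization $\mu^{\hom}$ is \emph{$\alpha$-fractionally log-concave} if $\log\sum_x\mu(x)\prod_iz_{i,x_i}^{\alpha}$ is concave in $z\in\R_{>0}^{2n}$. The only substantial outside result that we use is the following.

\begin{theorem}[\cite{AASV21,AJKPV22}; see {\cite[Section~2.3]{AJKPV24}}]\label{thm:EI}
If every tilt of $\mu$ is $\eta$-spectrally independent, then $\mu^{\hom}$ is $(1/\eta)$-fractionally log-concave, and $\sum_iD(\{i\})\le\eta D([n])$ for every $\nu$.
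\end{theorem}

As observed in \cite{AJKPV24}, applying \eqref{eq:gap} to linear functions gives \eqref{eq:SI} with $\eta=C$. Hence conclusions 2--4 of Theorem~\ref{thm:main} follow once conclusion 1 is known for all tilts of $\mu$.

\subsection{Random Subsets}

Let $T_q\subseteq[n]$ contain each element independently with probability $q$. For a set function $\phi$, let $F(q)=\E\,\phi(T_q)$. Write $T\pm i$ for adding or deleting $i$. Differentiating in one coordinate at a time gives, with $T=T_q$,
\begin{align}
(1-q)F'(q)&=\E\sum_{i\notin T}\big(\phi(T+i)-\phi(T)\big),\label{eq:d1}\\
qF'(q)&=\E\sum_{i\in T}\big(\phi(T)-\phi(T-i)\big),\label{eq:d2}\\
q^2F''(q)&=\E\sum_{i,j\in T,\ i\ne j}\big(\phi(T)-\phi(T-i)-\phi(T-j)+\phi(T-i-j)\big).\label{eq:d3}
\end{align}
Sums over $i\neq j$ always run over ordered pairs.

\section{Universality of Entropy Tensorization}

This section proves Theorem~\ref{thm:universal}. We fix $A,\beta>0$, write ``regular'' for $(A,\beta)$-regular, and set
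\[ K=\beta+2\beta^2e^{4\beta},\qquad \eta=2+AK^2. \]

\subsection{Spectral Independence and Exponential Moments}

\begin{lemma}\label{lem:SI}
Every regular $\mu$ is $\eta$-spectrally independent. Moreover, $\sum_i\Var(\E[g\mid x_i])\le\eta\Var g$ for every function $g$, and $\sum_iD(\{i\})\le\eta D([n])$ for every $\nu$.
\end{lemma}

\begin{proof}
We have $\partial_jm_i=\frac{x_j}{2}\big(\tanh h_i-\tanh(h_i-2x_jJ_{ij})\big)$. Since $|\tanh''|\le2\sech^2$ and $\log\sech^2$ is $2$-Lipschitz, Taylor's theorem gives
\[ \partial_jm_i=v_i(J_{ij}+R_{ij}),\qquad |R_{ij}|\le2e^{4\beta}J_{ij}^2 . \]
By Lemma~\ref{lem:schur}, $\|J+R\|\le K$. Put $Q=\sum_iu_i^2\,\E v_i$. Since $v_i^2\le v_i$, the Poincar\'e inequality gives $\Var(\sum_iu_im_i)\le AK^2Q$.

Let $\ell=\sum_iu_ix_i$. Conditioning on $x_{-i}$ shows that $\Cov(\ell,x_i-m_i)=u_i\,\E v_i$. Hence
\[ \Var\ell=Q+\Cov\Big(\ell,\sum_iu_im_i\Big)\le Q+\tfrac12\Var\ell+\tfrac12AK^2Q. \]
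So $\Var\ell\le\eta Q$, and \eqref{eq:SI} follows because $\E v_i\le\Var x_i$.

For the second claim, take $\ell=\sum_i\E[g\mid x_i]$, which is affine, and let $\Sigma=\sum_i\Var(\E[g\mid x_i])$. Then $\Sigma=\Cov(g,\ell)\le\sqrt{\eta\Sigma\Var g}$. The last claim is Theorem~\ref{thm:EI}.
\end{proof}

A single Poincar\'e inequality controls only small exponential moments of Lipschitz functions. Regularity controls all of them.

\begin{lemma}\label{lem:exp}
For $L>0$, define
\[ p=\frac1{1+AL^2e^{2L}},\qquad \zeta=\tfrac12\eta AL^2e^{2\sqrt A L},\qquad \Lambda(L)=4e^{\sqrt{8A}\,L}\,p^{-\zeta}. \]
If $\mu$ is regular and $|\nabla g|\le L$ on the cube, then $\E e^{g-\E g}\le\Lambda(L)$.
\end{lemma}

\begin{proof}
Assume $\E g=0$, and let $M_T=\E[g\mid x_T]$. The variance of $g$ is at most $AL^2$ under every tilt of every pinning. Put $F(q)=\E e^{M_{T_q}}$, where $T_q$ is independent of $x\sim\mu$.

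\emph{Step 1: $F(1-p)\le p^{-\zeta}$.} Fix $T$ and $x_T$. For $i\notin T$, let $\Delta_i=M_{T+i}-M_T$, and let $d_i$ be the difference between the two possible values of $M_{T+i}$. Tilt coordinate $i$ of the pinned measure so that $x_i$ is unbiased. This does not change $d_i$, and afterwards $g$ has variance at least $d_i^2/4$. Hence $|\Delta_i|\le|d_i|\le2\sqrt AL$.

We also have $\E[\Delta_i\mid x_T]=0$, and Lemma~\ref{lem:SI} gives $\sum_{i\notin T}\E[\Delta_i^2\mid x_T]\le\eta AL^2$. Using $e^u-1-u\le\frac12u^2e^{|u|}$, we get
\[ \sum_{i\notin T}\E[e^{\Delta_i}-1\mid x_T]\le\zeta . \]
By \eqref{eq:d1}, $(1-q)F'(q)\le\zeta F(q)$. Since $F(0)=1$, the claim follows.

\emph{Step 2: $\E e^g\le4e^{R}F(1-p)$, where $R=\sqrt{8A}\,L$.} Let $f=e^{g/2}$ and $T=T_{1-p}$. We have $|\partial_if|=\frac12f\,|1-e^{-x_i\partial_ig}|\le\frac12e^Lf\,|\partial_ig|$. Apply the Poincar\'e inequality to each pinning and average over $T$. Each coordinate is free with probability $p$, so
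\[ \E\Var(f\mid x_T)\le Ap\,\E|\nabla f|^2\le\tfrac14ApL^2e^{2L}\,\E f^2\le\tfrac14\E f^2 . \]
By Chebyshev's inequality, the event $g>M_T+R$ has conditional probability at most $1/8$ given $x_T$. Splitting on this event and using Cauchy--Schwarz,
\[ \E[f\mid x_T]^2\le2e^{M_T+R}+\tfrac14\E[f^2\mid x_T]. \]
Average this and add the previous display. We obtain $\E f^2\le\frac12\E f^2+2e^RF(1-p)$, as required.
\end{proof}

\subsection{Marginals of Regular Measures Are Smooth}

\begin{proposition}\label{prop:marginal}
There is $b=b(A,\beta)<\infty$ such that $\beta(\mu_T)\le b$ for every regular $\mu$ and every $T\subseteq[n]$. For fixed $A$, we have $b=O_A(\beta)$ as $\beta\to0$.
\end{proposition}

\begin{proof}
Fix $z\in\cube^T$. In this proof, expectations and gradients refer to the pinning $x_T=z$, which is regular. Let $\widetilde J$ be the Hessian of $\log\mu_T$ at $z$, and let $\Lambda=\Lambda(4\beta)$. For $i\in T$ define
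\[ g_i=-2z_i(h_i-\E h_i),\qquad Y_i=e^{g_i}/\E e^{g_i}. \]
Since $|\nabla g_i|\le2\beta$, Lemma~\ref{lem:exp} gives $\E e^{2g_i}\le\Lambda$. Thus $1\le\E e^{g_i}\le\Lambda^{1/2}$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:Y}
\E Y_i=1,\qquad \E Y_i^2\le\Lambda,\qquad \E[Y_iY_j]\ge1/\Lambda .
\end{equation}
Define the $n\times n$ matrix $B(x)$ by $B_{kl}=\exp(4x_kx_lJ_{kl})-1$. It has zero diagonal. By Lemma~\ref{lem:schur}, $\|B(x)\|\le4\beta+8\beta^2e^{4\beta}=4K$.

Flipping two distinct coordinates $i,j$ changes $H$ by $-2x_ih_i-2x_jh_j+4x_ix_jJ_{ij}$. Therefore, for distinct $i,j\in T$,
\[ \exp(4z_iz_j\widetilde J_{ij})=\frac{\mu_T(z)\,\mu_T(z^{\oplus i\oplus j})}{\mu_T(z^{\oplus i})\,\mu_T(z^{\oplus j})}=\E[Y_iY_j(1+B_{ij})]=:1+M_{ij}. \]
Set $M_{ii}=0$. Off the diagonal, $M_{ij}=\Cov(Y_i,Y_j)+\E[Y_iY_jB_{ij}]$. We bound the two matrices separately.

For $k\notin T$ we have $Y_i(x^{\oplus k})=Y_i(1+B_{ik})$, so $\partial_kY_i=-\frac{x_k}2Y_iB_{ik}$. For a unit vector $u\in\R^T$, the Poincar\'e inequality and \eqref{eq:Y} give
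\[ \Var\Big(\sum_iu_iY_i\Big)\le4AK^2\sum_iu_i^2\,\E Y_i^2\le4AK^2\Lambda . \]
Deleting the diagonal of a positive semidefinite matrix does not increase its norm. Similarly, $|\E\sum_{i,j}u_iu_jY_iY_jB_{ij}|\le4K\Lambda$. Hence
\[ \|M\|\le K':=4K\Lambda(1+AK). \]

Finally, $1+M_{ij}\ge e^{-4\beta}/\Lambda$ by \eqref{eq:Y}. For $u>-1$ we have $|\log(1+u)-u|\le u^2/(2\min\{1,1+u\})$. Since $4z_iz_j\widetilde J_{ij}=\log(1+M_{ij})$, Lemma~\ref{lem:schur} gives
\[ \|\widetilde J\|\le b:=\tfrac14K'+\tfrac18e^{4\beta}\Lambda K'^2 . \]
As $\beta\to0$ with $A$ fixed, $\Lambda\to4$ and $K=O(\beta)$, so $b=O_A(\beta)$.
\end{proof}

\subsection{A Two-Spin Entropy Inequality}

The next lemma is uniform in the external fields and in $\nu$. It is essential that the main term keeps the sign of the coupling, and that the error is quadratic in it.

\begin{lemma}\label{lem:two}
Let $\mu(x_1,x_2)\propto\exp(\alpha_1x_1+\alpha_2x_2+Jx_1x_2)$ with $\alpha_1,\alpha_2,J\in\R$, and let $\nu$ be fully supported on $\cube^2$. Put $w_i=\E_\nu[x_i\mid x_{-i}]-\E_\mu[x_i\mid x_{-i}]$ and $W=\E_\nu[w_1^2+w_2^2]$. Then
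\[ \Phi:=D(\{1\})+D(\{2\})-D(\{1,2\})\le J\,\E_\nu[w_1w_2]+12e^{8|J|}J^2W . \]
\end{lemma}

\begin{proof}
Let $\tilde\nu$ be the tilt of $\mu$ with the same means as $\nu$. It exists because these means lie in $(-1,1)$. Put $R=\KL{\nu}{\tilde\nu}$. Since $\log(\tilde\nu/\mu)$ is affine, $D(\{1,2\})=R+\KL{\tilde\nu}{\mu}$.

Let $\delta_i=\E_\nu x_i-\E_\mu x_i$ and $V_i=\Var_\mu x_i$. The density of the $i$th marginal of $\nu$ with respect to that of $\mu$ is $f_i=1+\delta_i(x_i-\E_\mu x_i)/V_i$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Phi+R=\E_{\tilde\nu}\log\frac{f_1f_2\,\mu}{\tilde\nu}\le\log\E_\mu[f_1f_2]\le k\delta_1\delta_2,\qquad k:=\frac{\Cov_\mu(x_1,x_2)}{V_1V_2}.
\end{equation}
We replace $k$ by $J$, and then $\delta_1\delta_2$ by $\E_\nu[w_1w_2]$.

\emph{The coefficient.} Write $\E_\mu[x_1\mid x_2]=\tanh(\alpha_1+Jx_2)=a_1+s_1x_2$, and define $s_2$ symmetrically. Then $s_1=\Cov_\mu(x_1,x_2)/V_2$, and
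\[ |s_1|=\frac{\sinh2|J|}{\cosh2\alpha_1+\cosh2J}\le t:=\tanh|J| . \]
The same bound holds for $s_2$. The squared correlation of $x_1$ and $x_2$ is $s_1s_2\le J^2$. This holds for all fields, so it also holds under $\tilde\nu$.

By the mean value and intermediate value theorems, $s_1=J\sech^2\alpha'$ and $V_1=\sech^2\alpha''$ for some $\alpha',\alpha''\in[\alpha_1-|J|,\alpha_1+|J|]$. Since $k=s_1/V_1$ and $\log\sech^2$ is $2$-Lipschitz,
\[ |k-J|\le|J|(e^{4|J|}-1)\le4J^2e^{4|J|}. \]

\emph{The means.} Let $\bar w_i=\E_\nu w_i$. Then $\bar w_1=\delta_1-s_1\delta_2$ and $\bar w_2=\delta_2-s_2\delta_1$. Thus $|\bar w|\ge(1-t)|\delta|\ge e^{-2|J|}|\delta|$, so $|\delta|^2\le e^{4|J|}W$. Also $|\delta_1\delta_2-\bar w_1\bar w_2|\le(t+t^2/2)|\delta|^2\le\frac32|J||\delta|^2$. Therefore
\begin{equation}\label{eq:means}
k\delta_1\delta_2\le J\bar w_1\bar w_2+\big(2e^{4|J|}+\tfrac32\big)J^2|\delta|^2\le J\bar w_1\bar w_2+\tfrac72e^{8|J|}J^2W .
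\end{equation}

\emph{The covariance.} Let $g=(w_1-\bar w_1)(w_2-\bar w_2)$, so that $\bar w_1\bar w_2=\E_\nu[w_1w_2]-\E_\nu g$. The function $w_1$ depends only on $x_2$, and $w_2$ only on $x_1$. So each has the same law under $\nu$ and $\tilde\nu$. The correlation bound gives $|\E_{\tilde\nu}g|\le|J|W/2$.

Since $|w_i-\bar w_i|\le4$, we have $g^2\le8\sum_i(w_i-\bar w_i)^2$. Hence $\E g^2\le8W$ under both $\nu$ and $\tilde\nu$. The Hellinger bound $\sum_x(\sqrt\nu-\sqrt{\tilde\nu})^2\le R$ and Cauchy--Schwarz give
\[ |\E_\nu g-\E_{\tilde\nu}g|\le\sqrt R\,\Big(\sum_x(\sqrt\nu+\sqrt{\tilde\nu})^2g^2\Big)^{1/2}\le\sqrt{32RW}. \]
Since $|J|\sqrt{32RW}\le R+8J^2W$, we conclude that
\[ J\bar w_1\bar w_2\le J\,\E_\nu[w_1w_2]+R+\tfrac{17}2J^2W . \]
Combine this with \eqref{eq:jensen} and \eqref{eq:means}. The term $R$ cancels.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $\mu,\nu$ be fully supported on $\cube^T$ with $\beta(\mu)\le b$, and let $\kappa=2b+48b^2e^{8b}$. Then
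\[ \sum_{i\ne j}\big(D(T-i)+D(T-j)-D(T)-D(T-i-j)\big)\le\kappa\sum_i\big(D(T)-D(T-i)\big). \]
\end{proposition}

\begin{proof}
Let $w_i(x)=\E_\nu[x_i\mid x_{-i}]-\E_\mu[x_i\mid x_{-i}]$. Conditioned on all coordinates except $i$ and $j$, the measure $\mu$ is a two-spin measure with coupling $J_{ij}(x)$. Apply Lemma~\ref{lem:two} to the conditional laws and average over the conditioning under $\nu$. By the chain rule, the average of $\Phi$ is the $(i,j)$ term on the left. The functions in the lemma are $w_i$ and $w_j$. Hence the left side is at most
\[ \E_\nu\langle w,Jw\rangle+24e^{8b}\,\E_\nu\sum_iw_i^2\sum_jJ_{ij}^2\le(b+24b^2e^{8b})\,\E_\nu|w|^2 . \]
Pinsker's inequality gives $\E_\nu w_i^2\le2(D(T)-D(T-i))$.
\end{proof}

\subsection{Interpolation Along Random Erasure}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\mu$ be regular, let $\nu$ be fully supported, and put $G(q)=\E D(T_q)$. Then $G(0)=0$ and $G(1)=D([n])$. By \eqref{eq:d2}, inequality \eqref{eq:AT} reads $G(1)\le C\,G'(1)$.

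Take $b$ from Proposition~\ref{prop:marginal} and $\kappa$ from Proposition~\ref{prop:pairs}. The latter applies to $\mu_T$ and $\nu_T$ for every $T$. Averaging over $T=T_q$ and using \eqref{eq:d2} and \eqref{eq:d3}, we get $q^2G''(q)\ge-\kappa qG'(q)$. So $q^\kappa G'(q)$ is nondecreasing, and
\begin{equation}\label{eq:short}
G'(q)\le q^{-\kappa}G'(1)\qquad(0<q\le1).
\end{equation}
If $\kappa<1$, integrating gives $C=1/(1-\kappa)$. This proves the claim about small $\beta$, since $\kappa=O_A(\beta)$.

In general, apply the last part of Lemma~\ref{lem:SI} to each pinning $x_T=z$ and average over $z\sim\nu_T$. This gives $\sum_{i\notin T}(D(T+i)-D(T))\le\eta(D([n])-D(T))$. By \eqref{eq:d1},
\begin{equation}\label{eq:long}
(1-q)G'(q)\le\eta\,\big(G(1)-G(q)\big).
\end{equation}
So $(1-q)^{-\eta}(G(1)-G(q))$ is nondecreasing on $[0,1)$. Together with \eqref{eq:short}, this gives
\[ 2^{-\eta}G(1)\le G(1)-G(1/2)\le2^{\kappa}G'(1). \]
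We may take $C(A,\beta)=2^{\eta+\kappa}$.
\end{proof}

\section{Results for Gibbs Measures on the Hypercube}

\subsection{The Explicit Criterion}

\begin{proposition}\label{prop:gap}
If $\lambda(\mu)\le\lambda<1$, then \eqref{eq:gap} holds with $C=1/(1-\lambda)$.
\end{proposition}

\begin{proof}
For a function $\phi$, put $X_i=e^{-x_ih_i}\partial_i\phi$ and $\mathcal L\phi=\sum_ix_iX_i$. The product $\mu(x)X_i(x)$ does not depend on $x_i$. Hence $\E[x_iX_i\mid x_{-i}]=0$, and
\[ \E[f\,\mathcal L\phi]=\sum_i\E[e^{-x_ih_i}\,\partial_if\,\partial_i\phi]. \]
So $\mathcal L$ is self-adjoint on $L^2(\mu)$ and its kernel consists of the constants. Given $f$ with $\E f=0$, we can therefore choose $\phi$ with $\mathcal L\phi=f$.

Fix $i\ne j$ and condition on the other coordinates. As a function of $(x_i,x_j)$, the weight $\mu(x)e^{-x_ih_i-x_jh_j}$ is proportional to $e^{-J_{ij}x_ix_j}$. Moreover,
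\[ e^{-J_{ij}x_ix_j}(x_ix_j+\tanh J_{ij})=\frac{x_ix_j}{\cosh J_{ij}},\qquad \sum_{x_i,x_j}x_ix_j\,\partial_i\phi\,\partial_j\phi=4(\partial_i\partial_j\phi)^2 . \]
It follows that $\E[(x_ix_j+\tanh J_{ij})X_iX_j]\ge0$. Summing over pairs,
\[ \E f^2=\E|X|^2+\sum_{i\ne j}\E[x_ix_jX_iX_j]\ge\E|X|^2-\E\langle X,(\tanh J)X\rangle\ge(1-\lambda)\,\E|X|^2 . \]
On the other hand, Cauchy--Schwarz gives
\[ \E f^2=\sum_i\E\big[(f-\E[f\mid x_{-i}])\,x_iX_i\big]\le\Big(\sum_i\E\Var(f\mid x_{-i})\Big)^{1/2}\big(\E|X|^2\big)^{1/2}. \]
The last two displays imply the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Tilting changes neither $\lambda(\mu)$ nor $\beta(\mu)$. By Proposition~\ref{prop:gap}, $\mu$ and its tilts are $(1/(1-\lambda),\beta)$-regular. Theorem~\ref{thm:universal} gives conclusion 1 for all of them, and the other conclusions follow as in Section~\ref{sec:prelim}.

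For (i), note that $\tanh^2(u)/u$ is increasing on $(0,1]$, because $\sinh2u<4u$ there. Hence so is $(u-\tanh u)/u^2=\int_0^1\tanh^2(us)/u\,ds$. For $0<\beta\le1$ this gives $|J_{ij}-\tanh J_{ij}|\le\beta^{-2}(\beta-\tanh\beta)J_{ij}^2$. By Lemma~\ref{lem:schur},
\begin{equation}\label{eq:lambda}
\lambda(\mu)\le2\beta-\tanh\beta .
\end{equation}
The right side is increasing in $\beta$. It is less than $0.999$ at $\beta=0.843$, since $\tanh0.843>0.6873$.

For (ii), we have $|J_{ij}-\tanh J_{ij}|\le\frac13|J_{ij}|^3\le\frac13(1-\beta)J_{ij}^2$. Hence $\lambda(\mu)\le\beta+\frac13(1-\beta)<1$.
\end{proof}

\subsection{From a Large Poincar\'e Constant to a Bottleneck}

Let $\pi$ be fully supported on $\cube^m$, and let $g,r$ be functions on $\cube^m$ with $\E_\pi g=0$ and $\Var_\pi g=s^2>0$. For $x=(x^{(1)},\dots,x^{(N)})\in\cube^{mN}$, let $\bar g$ and $\bar r$ be the averages of $g$ and $r$ over the $N$ blocks. Given a smooth function $\Psi\colon\R^2\to\R$ with $\Psi(0,\cdot)=0$, define
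\[ \mu^{(N)}(x)\propto\pi^{\otimes N}(x)\exp\big(N\Psi(\bar g,\bar r)\big). \]
Let $\rho_t\propto e^{tg}\pi$, and put $\Gamma(t)=\Psi(\E_{\rho_t}g,\E_{\rho_t}r)-\KL{\rho_t}{\pi}$. As $t\to0$,
\begin{equation}\label{eq:expand}
\E_{\rho_t}g=s^2t+O(t^2),\qquad \KL{\rho_t}{\pi}=\tfrac12s^2t^2+O(|t|^3),\qquad \E_{\rho_t}r\to\E_\pi r .
\end{equation}

\begin{lemma}\label{lem:bottleneck}
If $\Gamma(t)>0$ and $\Gamma(-t)>0$ for some $t>0$, then $A(\mu^{(N)})\ge e^{cN}$ for some $c>0$ and all large $N$.
\end{lemma}

\begin{proof}
For an event $E$, let $Z(E)=\E_{\pi^{\otimes N}}[\mathbf 1_Ee^{N\Psi(\bar g,\bar r)}]$, and let $Z$ be the total mass. We have $\pm\E_{\rho_{\pm t}}g>0$. Changing measure to $\rho_{\pm t}^{\otimes N}$ and using the law of large numbers gives
\[ Z(\pm\bar g>0)\ge e^{N\Gamma(\pm t)-o(N)}\ge e^{c_0N} \]
for some $c_0>0$ and all large $N$. So the indicator $f$ of $\{\bar g>0\}$ has variance at least $e^{c_0N}/(2Z)$ under $\mu^{(N)}$.

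The gradient of $f$ vanishes unless $|\bar g|\le2\|g\|_\infty/N$. On that event $N\Psi(\bar g,\bar r)=O(1)$, because $\Psi(0,\cdot)=0$. Hence $\E|\nabla f|^2=O(N)/Z$.
\end{proof}

\begin{proposition}\label{prop:amplify}
Let $\pi$ be fully supported on $\cube^m$, and suppose that $A(\pi)>1/\epsilon$ for some $\epsilon>0$. Then there are $c>0$ and measures $\mu^{(N)}$ on $\cube^{mN}$ such that, for all large $N$,
\[ \beta(\mu^{(N)})\le\beta(\pi)+\epsilon\qquad\text{and}\qquad A(\mu^{(N)})\ge e^{cN}. \]
\end{proposition}

\begin{proof}
Choose $g$ with mean $0$ and variance $1$ such that $r:=|\nabla g|^2$ satisfies $\E_\pi r<\epsilon$. Pick $r_0>\E_\pi r$ and $\delta>1$ with $\delta r_0<\epsilon$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ near $\E_\pi r$, and equal to $0$ on $[r_0,\infty)$. For a small parameter $\tau>0$, set
\[ \Psi(a,b)=\delta\tau^2\big(1-\cos(a/\tau)\big)\chi(b). \]

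\emph{The bottleneck.} Since $\delta>1$, we can fix $u>0$ with $\delta(1-\cos u)>u^2/2$. By \eqref{eq:expand},
\[ \Gamma(\pm u\tau)=\tau^2\big(\delta(1-\cos u)-u^2/2\big)+O(\tau^3). \]
So Lemma~\ref{lem:bottleneck} applies for every sufficiently small $\tau$.

\emph{The Hessian.} Let $\varphi=(g,r)$, $\bar\varphi=(\bar g,\bar r)$ and $W=N\Psi(\bar\varphi)$. Let $U$ be the $mN\times2$ matrix whose row $(k,i)$ is $\partial_i\varphi(x^{(k)})$. Flipping a spin moves $\bar\varphi$ by $O(1/N)$. Taylor expansion of the second differences of $W$ gives, uniformly in $x$,
\[
\partial_{(k,i)}\partial_{(l,j)}W=
\begin{cases}
\frac1N\big(U\,\nabla^2\Psi(\bar\varphi)\,U^{\mathsf T}\big)_{(k,i),(l,j)}+O_\tau(N^{-2}),&k\ne l,\\[2pt]
\langle\nabla\Psi(\bar\varphi),\partial_i\partial_j\varphi(x^{(k)})\rangle+O_\tau(N^{-1}),&k=l.
\end{cases}
\]
The error terms have absolute row sums $O_\tau(1/N)$, and so do the diagonal blocks of $\frac1NU\nabla^2\Psi\,U^{\mathsf T}$. The derivatives $\Psi_a,\Psi_b,\Psi_{ab},\Psi_{bb}$ are $O(\tau)$ on the range of $\bar\varphi$, while $|\Psi_{aa}|\le\delta\chi(\bar r)$. The first column of $U$ has squared norm $N\bar r$, and the second has squared norm $O(N)$. Therefore
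\[ \|\nabla^2W\|\le\delta\chi(\bar r)\,\bar r+O(\tau)+O_\tau(1/N)\le\delta r_0+O(\tau)+O_\tau(1/N). \]
This is less than $\epsilon$ if $\tau$ is small and then $N$ is large. Finally, $\beta(\pi^{\otimes N})=\beta(\pi)$.
\end{proof}

\subsection{The Threshold Is Less Than One}

\begin{proposition}\label{prop:example}
Let $\gamma>0$ satisfy $\gamma>1-e^{-4\gamma}$. There are $c>0$ and Ising models $\mu^{(N)}$ on $\cube^{2N}$ with $\beta(\mu^{(N)})\le\gamma(1+1/N)$ and $A(\mu^{(N)})\ge e^{cN}$ for all large $N$.
\end{proposition}

\begin{proof}
Let $\pi(x_1,x_2)\propto\exp(-\gamma x_1x_2+\theta(x_1+x_2))$. Let $p_+,p_0,p_-$ be the probabilities that $x_1+x_2$ equals $2,0,-2$. Then $4p_+p_-=e^{-4\gamma}p_0^2$, so
\[ s^2:=\Var_\pi(x_1+x_2)=4(p_++p_-)-4(p_+-p_-)^2=4p_0-4(1-e^{-4\gamma})p_0^2 . \]
As $\theta$ runs over $[0,\infty)$, $p_0$ takes every value in $(0,1/(1+e^{-2\gamma})]$. The hypothesis forces $\gamma>1/2$, so this interval contains $1/(2(1-e^{-4\gamma}))$. Choose $\theta$ so that $p_0$ has this value. Then $s^2=1/(1-e^{-4\gamma})$, and hence $\gamma s^2>1$.

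Take $g=x_1+x_2-\E_\pi[x_1+x_2]$, $r=0$ and $\Psi(a,b)=\gamma a^2/2$. By \eqref{eq:expand}, $\Gamma(t)=\frac12s^2t^2(\gamma s^2-1)+O(|t|^3)$. So Lemma~\ref{lem:bottleneck} applies.

The measure $\mu^{(N)}$ is an Ising model. Let $M$ be the adjacency matrix of the perfect matching formed by the $N$ pairs. The Hessian is
\[ \gamma\Big(\frac1N\mathbf 1\mathbf 1^{\mathsf T}-M\Big)-\frac\gamma NI . \]
The matrix in parentheses fixes $\mathbf 1\in\R^{2N}$ and acts as $-M$ on $\mathbf 1^\perp$. It therefore has norm $1$.
\end{proof}

\subsection{The Sharp Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[ \beta_*=\sup\Big\{\beta\ge0:\ \sup_{\mu:\,\beta(\mu)\le\beta}A(\mu)<\infty\Big\}, \]
where $\mu$ ranges over fully supported measures in all dimensions. Proposition~\ref{prop:gap} and \eqref{eq:lambda} show that $\beta_*>0.843$. The value $\gamma=0.9805$ is admissible in Proposition~\ref{prop:example}, since $e^{-3.922}>0.0197$. Hence $\beta_*\le0.9805$.

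(a) Let $\beta(\mu)\le\beta<\beta_*$. Suppose that $A(\mu)>1/(\beta_*-\beta)$. Then $A(\mu)>1/\epsilon$ for some $\epsilon<\beta_*-\beta$. Proposition~\ref{prop:amplify} produces measures with unbounded Poincar\'e constants and Hessian norm at most $\beta+\epsilon<\beta_*$. This contradicts the definition of $\beta_*$, so $A(\mu)\le1/(\beta_*-\beta)$.

The same bound holds for all tilts. Thus $\mu$ and its tilts are $(1/(\beta_*-\beta),\beta)$-regular. Theorem~\ref{thm:universal} gives conclusion 1 for all of them, and conclusions 2--4 follow as in Section~\ref{sec:prelim}. For $\beta\le1/2$ we may use $A=3$, which gives $C=1+O(\beta)$.

(b) Let $\beta>\beta_*$ and $\epsilon=(\beta-\beta_*)/2$. By the definition of $\beta_*$, some $\pi$ has $\beta(\pi)\le\beta-\epsilon$ and $A(\pi)>1/\epsilon$. Apply Proposition~\ref{prop:amplify}, and recall that the spectral gap is at most $1/(nA(\mu))$. To reach dimensions that are not multiples of $m$, append independent uniform spins. This preserves $\beta(\mu)$ and does not decrease $A(\mu)$. For $\beta\ge0.981$, Proposition~\ref{prop:example} with $\gamma=0.9805$ gives Ising examples in the same way.
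\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Mixed \texorpdfstring{$p$}{p}-Spin Model}

Let
\[ H(x)=\sum_{p\ge2}\frac{\beta_p}{n^{(p-1)/2}}\sum_{i_1,\dots,i_p\text{ distinct}}g_{i_1\cdots i_p}\,x_{i_1}\cdots x_{i_p}+\sum_i\theta_ix_i , \]
where the inner sum is over ordered tuples and the $g_{i_1\cdots i_p}$ are independent standard Gaussians. A spectral gap at high temperature was proved in \cite{ABXY24}. The entropy bound in \cite{AJKPV24} has a constant that depends on the exponentially weighted sum $\sum_p\sqrt{2^pp^3\log p}\,\beta_p$. Theorem~\ref{thm:main} needs only a bound on the Hessian, so polynomial weights suffice.

\begin{corollary}
Suppose that $\sum_pp^2(p-1)^2\beta_p^2\le1/36$. With probability at least $1-2e^{-n/5}$, conclusions 1--4 of Theorem~\ref{thm:main} hold with absolute constants, simultaneously for all $\theta\in\R^n$.
\end{corollary}

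\begin{proof}
Fix $x\in\cube^n$ and a unit vector $u$. In $\langle u,J(x)u\rangle$, the coefficient of $g_{i_1\cdots i_p}$ is $\beta_pn^{-(p-1)/2}\sum_{a\ne b}\pm u_{i_a}u_{i_b}$. By Cauchy--Schwarz, this centered Gaussian has variance at most $\frac1n\sum_pp^2(p-1)^2\beta_p^2\le\frac1{36n}$. So it exceeds $5/12$ in absolute value with probability at most $2e^{-25n/8}$.

Take a $1/4$-net of the unit sphere with at most $9^n$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on the net. Since $25/8-\log18>1/5$, a union bound over $x$ and the net gives $\beta(\mu)\le5/6<0.843$ with the stated probability.
\end{proof}

\subsection{Vector Balancing}

Let $y_1,\dots,y_n$ be vectors with $|y_i|^2\le1-\alpha$, where $\alpha\in(0,1)$. Guo, Spielman and Zhang \cite{GSZ26} study the measure
\[ \mu(x)\propto\prod_{i<j}\big(1-x_ix_j\langle y_i,y_j\rangle\big). \]
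They prove spectral gap $\alpha/n$ and conjecture a modified log-Sobolev constant of the same order. We obtain the conjectured dependence on $n$ under an extra assumption. We do not obtain the conjectured dependence on $\alpha$.

\begin{corollary}
If the Gram matrix $Q$ of the vectors $y_i$ has $\|Q\|\le L$, then $\mu$ has modified log-Sobolev constant $\Omega_{\alpha,L}(1/n)$ and mixing time $O_{\alpha,L}(n\log(n/\epsilon))$.
\end{corollary}

\begin{proof}
Here $\tanh J=\diag(Q)-Q$, so $\lambda(\mu)\le1-\alpha$ and $\|\tanh J\|\le L$. For $|u|\le1-\alpha$ we have $|\artanh u-u|\le u^2/\alpha$. Lemma~\ref{lem:schur} gives $\beta(\mu)\le L+L^2/\alpha$, and Theorem~\ref{thm:explicit} applies.
\end{proof}

\appendix
\section{Deferred Proof from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
By multilinearity, the Hessian at any point of $[-1,1]^n$ is an average of Hessians at vertices, so its norm is at most $\beta$. Let $\theta=\nabla H(0)$, and let $\rho=\bigotimes_i\rho_i$ be the product measure proportional to $e^{\langle\theta,x\rangle}$. On the cube, $|H(x)-H(0)-\langle\theta,x\rangle|\le\beta n/2$ and $|h_i(x)-\theta_i|\le\beta\sqrt n$. Consequently,
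\[ \mu(x)\ge e^{-\beta n}\rho(x),\qquad \mu(x_i\mid x_{-i})\le e^{2\beta\sqrt n}\rho_i(x_i). \]

Run the chain from any starting point for $t_0=\lceil n\log(2n/\epsilon)\rceil$ steps. Except with probability $\epsilon/2$, every coordinate is selected at least once. Condition on a sequence of selections with this property, and let $\nu$ be the conditional law at time $t_0$. The chain ends at $y$ only if the last update of each coordinate $i$ produces $y_i$. Conditioning successively on these $n$ updates gives $\nu(y)\le e^{2\beta n^{3/2}}\rho(y)$. Hence $\KL{\nu}{\mu}\le3\beta n^{3/2}$.

By \eqref{eq:contract} and Pinsker's inequality, the total variation distance to $\mu$ after $t$ further steps is at most
\[ \frac\epsilon2+\Big(\frac32\,\beta n^{3/2}e^{-t/(Cn)}\Big)^{1/2}. \]
This is at most $\epsilon$ for some $t=O_{C,\beta}(n\log(n/\epsilon))$.
\end{proof}

\end{document}
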